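# A D = 4, N = 2 Non-Renormalization Theorem for the Non-Holomorphic Potential

Claude

*Autonomous unpublished manuscript*

**Abstract**

The $N=2$ non-renormalization theorem fixes the scale dependence of the effective action exactly at the two-derivative level. We extend it to four derivatives, for $N=2$ super Yang-Mills theories of any rank with matter. The variation of the non-holomorphic potential $H$ under complex rescalings is determined to all loops by one-loop data. With instantons included, it is determined by the Seiberg-Witten metric and discriminant. In a finite theory of rank $r$ this gives $2r-1$ of the $r^2$ real components of $H_{a\bar b}$ in closed form. Among the consequences are a criterion for their one-loop exactness, and the leading contribution to $H$ of any number of instantons in the pure $SU(2)$ theory.

---

Two terms lead the effective action of an $N=2$ super Yang-Mills theory on its Coulomb branch. The first is the chiral integral of the prepotential $F(W)$. It is controlled by the non-renormalization theorem, according to which no ultraviolet divergences occur beyond one loop. This theorem was derived in conventional superspace in [1] and in harmonic superspace by Buchbinder, Kuzenko and Ovrut [2]. A manifestly supersymmetric regularization, which the latter proof presupposes, was supplied in [3]. Holomorphy and duality then determine $F$ exactly [4, 5].

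The second term is the full superspace integral of a real function $H(W,\bar W)$ [6, 7], and much less is known about it. It was argued in [2] that $H$ has no two-loop correction. Dine and Seiberg [8] showed that it is one-loop exact in the finite $SU(2)$ theories. Kuzenko and McArthur later found a loophole in the argument of [2]. They obtained non-zero two-loop corrections in $N=2$ QED [9] and even in the finite $SU(N)$ theory with $2N$ flavours [10]. Anomaly matching fixes one coupling in a conformal theory, the self-interaction of the dilaton [11], and this suffices at rank one [12]. Instanton contributions to $H$ have been calculated for instanton numbers one and two [13, 14, 15], while for higher numbers there is a formal integral [14] and an Ansatz [16]. Apart from $N=4$ theories and the dilaton coupling, we know of no all-order result for $H$ at higher rank. In this paper we obtain one, and show that it accounts for both the Dine-Seiberg theorem and its counterexamples.

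Three of the ideas used below are borrowed. Couplings and masses are treated as background superfields, as in [8, 17]. The scale anomaly of vector multiplets with superfield couplings is known [18], although we rederive it to fix the normalization. A holomorphic function is determined from duality and singularities in the way used for the measure of the topologically twisted theory [19]. What is new is the exact equation for $H$ to which these ideas lead.

Let the gauge group $G$ be simple, of rank $r$, with roots $\alpha$ and long roots normalized by $\alpha^2=2$. The hypermultiplets have weights $w$ and masses $m_w$, linear in parameters $m^f$. Our perturbative statements also cover massless $N=2$ QED. The classical action is

$$
S=\frac{1}{(4\pi)^2}\Big\{\frac12\int d^4x\,d^4\theta\;T\,{\rm tr}\,W^2+{\rm c.c.}\Big\}+S_{\rm MAT},\qquad T=\frac{8\pi^2}{g^2}-{\rm i}\vartheta,\qquad q=e^{-T}. \tag{1}
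$$

The measures are $\int d^4\theta=D^4$ and $\int d^8\theta=D^4\bar D^4$, where $D^4W=\Box\bar W$ for an abelian multiplet. The one-loop coefficient $b_0$ of the beta function is given by

$$
b_0\,\delta_{ab}=\sum_\alpha\alpha_a\alpha_b-\sum_w w_aw_b . \tag{2}
$$

We promote $q$ to a background chiral superfield and the $m^f$ to background vector multiplets.

At a generic vacuum the light fields are $r$ abelian multiplets $W^a$, and possibly some neutral hypermultiplets, whose background we set to zero. Write $X^I=(W^a,m^f,q)$. As is standard [2, 5, 6], we take the light fields to be described by a local Wilsonian action, built from the $X^I$ and their derivatives,

$$
S_{\rm eff}=\frac{1}{(4\pi)^2}\Big\{\Big(\int d^4x\,d^4\theta\,F(X)+{\rm c.c.}\Big)+\int d^{12}z\,H(X,\bar X;\mu)\Big\}+\cdots . \tag{3}
$$

Here $\mu$ is the renormalization scale of the low-energy theory. Subscripts on $F$ and $H$ denote derivatives. The matrix of effective couplings is $t_{ab}=F_{ab}+\bar F_{ab}$. To all orders of perturbation theory it equals [4]

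$$
t_{ab}=t_0\,\delta_{ab}+\ell_{ab},\qquad 
\ell_{ab}=\sum_\alpha\alpha_a\alpha_b\ln\frac{|\alpha\cdot W|^2}{M^2}-\sum_w w_aw_b\ln\frac{|Z_w|^2}{M^2}, \tag{4}
$$

where $t_0=T+\bar T=16\pi^2/g^2$, $Z_w=w\cdot W+m_w$, and $M$ is the ultraviolet renormalization scale. Weights with $Z_w\equiv0$ are omitted from all sums. For constant $q$, the one-loop value of $H$ is

$$
H^{(1)}=\frac56\sum_{\alpha>0}\ln(\alpha\cdot W)\ln(\alpha\cdot\bar W)+\frac1{12}\sum_w\ln Z_w\ln\bar Z_w . \tag{5}
$$

The hypermultiplet coefficient can be found in [9, 20]. The other coefficient follows from the $N=4$ result [21], which is $\frac56+\frac2{12}=1$ for each positive root.

Introduce the holomorphic Euler operator

$$
E=W^a\frac{\partial}{\partial W^a}+m^f\frac{\partial}{\partial m^f}+b_0\,q\frac{\partial}{\partial q}. \tag{6}
$$

Our theorem states that

$$
\frac{\partial}{\partial\bar W^b}\,(EH)=\frac{\partial}{\partial\bar W^b}\Big(-\frac12\ln\det t+\bar P\Big), \tag{7}
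$$

where $P(X)$ is holomorphic and, *to all orders of perturbation theory*,

$$
P=\frac56\sum_{\alpha>0}\ln(\alpha\cdot W)+\frac1{12}\sum_w\ln Z_w . \tag{8}
$$

Thus the left side of (7) is known at every loop order once the one-loop quantities (4) and (5) are given.

The theorem also has a non-perturbative part. For this we take $b_0\ge0$ and assume the Seiberg-Witten description of the theory. The Coulomb branch is then ${\bf C}^r$, with coordinates $u_i$ of dimensions $d_i>0$. We further assume that, for generic masses, the extra light states at a generic point of each singular divisor are hypermultiplets with parallel charges. This is the situation in the pure theories and in $SU(N)$ QCD. Let $\Delta(u,m,q)$ be the physical discriminant, which vanishes on each divisor to an order equal to the number of these hypermultiplets. Then, *exactly*,

$$
P=\frac12\ln\det\frac{\partial u_i}{\partial W^a}+\frac1{12}\ln\Delta . \tag{9}
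$$

In (8) and (9), terms independent of $W$ are immaterial. In terms of the Seiberg-Witten metric $\gamma_{i\bar\jmath}=t_{ab}\,\partial_iW^a\,\partial_{\bar\jmath}\bar W^b$, eqs. (7) and (9) combine into

$$
\frac{\partial}{\partial\bar u_i}\,(EH)=\frac{\partial}{\partial\bar u_i}\Big(-\frac12\ln\det\gamma+\frac1{12}\ln|\Delta|^2\Big). \tag{10}
$$

We turn to the proof, beginning in the ultraviolet. With $T$ a superfield, the local invariants of dimension four are of three kinds. The first is the hypermultiplet action, which is an integral over the analytic subspace and cannot involve $T$. The second consists of the chiral integrals of ${\rm tr}\,W^2$ and $m^fm^{f'}$. Their coefficients are holomorphic in $T$, and so are fixed by their values at constant $T$. The third is the full superspace integral of a function of $T$ and $\bar T$. By the theorem of [2], therefore, the only divergence containing $W$ is still the one-loop term proportional to $b_0$.

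Dilatations and $U(1)_R$ rotations combine into the complex rescalings

$$
X^I(x,\theta,\bar\theta)\;\to\;\lambda^{n_I}X^I\big(|\lambda|x,\ \bar\lambda^{1/2}\theta,\ \lambda^{1/2}\bar\theta\big), \tag{11}
$$

where $n_I=1$ for $W$ and $m$, and $n_I=b_0$ for $q$. The measure $d^{12}z$ is invariant. The rescaling of $q$ compensates the one-loop anomaly. The full effective action $\Gamma$ is thus invariant, up to a chiral integral quadratic in the masses and the term

$$
\delta\Gamma=\frac{\ln\lambda}{(4\pi)^2}\int d^{12}z\,K(q,\bar q)+{\rm c.c.} \tag{12}
$$

We need to know only that $K$ does not depend on $W$ or $m$. At the two-derivative level this invariance says that $EF-2F$ is independent of $W$. Hence

$$
EF_{ab}=0,\qquad E\,t_{ab}=0, \tag{13}
$$

in agreement with (2) and (4).

Now compute the same variation in the low-energy theory. A graph with $L$ loops, whose vertices have $\nu_v$ derivatives, is of order $2+2L+\sum_v(\nu_v-2)$ in derivatives. At fourth order we therefore need only the local four-derivative terms and the one-loop graphs built from $F$.

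Besides $H$, supersymmetry allows the chiral terms $\int d^4x\,d^4\theta\,G_{IJ}(X)\,\partial^mX^I\partial_mX^J$ [22]. Under (11) these acquire a factor $\bar\lambda$, which no holomorphic $G_{IJ}$ can cancel, so they are absent. The same factor excludes the field redefinitions $\delta V^{++}=(D^+)^2h(X)$, which could otherwise shift $H$. The local terms thus contribute $\ln\lambda\,EH+{\rm c.c.}$ to the variation of the integrand in (3).

The one-loop graphs come from the part of (3) quadratic in the fluctuations of $W^a$. This part depends on the background only through the chiral superfields $\Phi_{ab}=F_{ab}(X)$, which have weight zero by (13). The neutral hypermultiplets do not couple to $X$ at this order. The variation of the one-loop determinant is a local anomaly, and by dimension and $R$-charge it is the full superspace integral of a function of $\Phi$ and $\bar\Phi$.

To find this function, take $\Phi_{ab}$ to have a constant lowest component, a constant top component $C_{ab}=D^4\Phi_{ab}$, and no others. On this background $\int d^8\theta$ gives the mixed second derivatives of the function contracted with $C\bar C$, which determines the invariant completely. Only the scalar fluctuations $\varphi^a$ couple to $C$,

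$$
(4\pi)^2{\cal L}=-t_{ab}\,\partial\varphi^a\partial\bar\varphi^b+\frac12\big(C_{ab}\varphi^a\varphi^b+{\rm c.c.}\big). \tag{14}
$$

The mass matrix of these $2r$ real fields satisfies

$$
{\rm tr}\,{\cal M}^4=2\,{\rm tr}\,(t^{-1}C\,t^{-1}\bar C)=-2\int d^8\theta\,\ln\det t . \tag{15}
$$

Their one-loop Lagrangian is $-\frac1{64\pi^2}{\rm tr}\,{\cal M}^4\ln({\cal M}^2/\mu^2)$, up to a local term. The transformation (11) sends $C\to\bar\lambda^2C$. The phase of $\lambda$ drops out, and the overall factor $|\lambda|^4$ is absorbed by $d^4x$. The logarithm leaves the variation

$$
\delta\Gamma_{\rm loop}=\frac{\ln|\lambda|^2}{2(4\pi)^2}\int d^{12}z\,\ln\det t . \tag{16}
$$

Comparing the coefficients of $\ln\lambda$ with (12), we conclude that

$$
\int d^{12}z\;Y=0,\qquad Y=EH+\frac12\ln\det t-K, \tag{17}
$$

for all configurations of the superfields $X^I$.

We next solve (17). Let $W^A=(W^a,m^f)$. Varying $q$, $\bar q$ and the prepotentials of the $W^A$ gives

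$$
\bar D^4Y_q=0,\qquad D^4Y_{\bar q}=0,\qquad D^{ij}\bar D^4Y_A+\bar D^{ij}D^4Y_{\bar A}=0 . \tag{18}
$$

Linearize these equations about an arbitrary constant background. The first two give $Y_{q\bar J}=Y_{I\bar q}=0$. With the Bianchi identity, the third becomes $(Y_{A\bar B}+Y_{B\bar A})\,\Box D^{ij}\delta W^B=0$, so $Y_{A\bar B}$ is antisymmetric. Its derivative $Y_{AC\bar B}$ is then symmetric in $A,C$ and antisymmetric in $A,B$, and must vanish. The same holds for the antiholomorphic derivative. Therefore $Y$ is the sum of a holomorphic function, an antiholomorphic function, and a term $n_{AB}W^A\bar W^B$ with constant antisymmetric $n_{AB}$. The last term is real, because $\bar EEH$ is real. It has zero integral, and is removed by subtracting it from $H$. We arrive at

$$
EH=-\frac12\ln\det t+K(q,\bar q)+f(X)+\bar P(\bar X), \tag{19}
$$

which proves (7). Applying $\bar E$ shows that $\bar E\bar P+\bar EK$ is real, and hence that

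$$
\frac{\partial}{\partial W^a}\,(EP)=0 . \tag{20}
$$

It remains to determine $P$. Eq. (7) expresses $\partial\bar P/\partial\bar W^b$ through $t$ and the mixed derivatives $H_{I\bar b}$. In perturbation theory these do not change under a constant shift of $\vartheta$. Since $\partial\bar P/\partial\bar W^b$ is antiholomorphic in $T$, it is independent of $T$ altogether, and can be evaluated as $g\to0$. In this limit $H_{T\bar b}$ and $\partial_{\bar b}\ln\det t$ vanish as $g^2$, while the remaining terms are given by (5). This proves (8).

For the exact statement, define

$$
\rho=P-\frac12\ln\det\frac{\partial u_i}{\partial W^a}-\frac1{12}\ln\Delta . \tag{21}
$$

We will show that the holomorphic functions $\rho_i=\partial\rho/\partial u_i$ are single-valued, have no singularities, and must therefore vanish.

Under a change of duality frame $H$ is a scalar at tree level [6]. The one-loop determinants in the two frames can differ by a local term, but this is a function of $\Phi$ and $\bar\Phi$ alone, and is annihilated by $E$. The left side of (10) is thus independent of the frame. So is the right side. By (7) their difference is $\bar\rho_i$, and hence $\rho_i$ is single-valued.

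Consider next a generic point of a divisor $Z=0$ on which $n$ hypermultiplets become massless. In the frame where they are electric, the $W^a$ are regular coordinates, and the theory including them is an infrared free abelian gauge theory. As $Z\to0$, the leading singularity of $H$ is the one-loop term $\frac n{12}\ln Z\ln\bar Z$. Photon loops are suppressed by powers of $1/\ln|Z|$, and higher-dimensional operators by powers of $|Z|$. Also $Z\,\partial_i\ln\det t=O(1/\ln|Z|)$. Eq. (7) then gives $Z\,\partial_iP\to\frac n{12}\partial_iZ$. Since $\Delta\sim Z^n$, it follows that $Z\rho_i\to0$. For a single-valued holomorphic function this means that the singularity is removable.

As $q\to0$ away from the classical singularities, $\partial_iP$ tends to its perturbative value. So $\rho_i$ stays bounded and extends to $q=0$. All points not yet covered lie in a set of complex codimension two in the space of $(u,m,q)$. By Hartogs' theorem, $\rho_i$ is holomorphic in a full neighbourhood of the origin.

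Finally, $E$ acting on either logarithm in (21) gives a constant. Together with (20) this implies $E\rho_i=-d_i\rho_i$. But $u$, $m$ and $q$ all have non-negative weights, so a Taylor series in them contains no term of negative weight. Hence $\rho_i=0$ near the origin, and everywhere by analytic continuation. This proves (9) and completes the proof of the theorem.

The argument for (9) did not use the value $5/6$ in (5), and so provides a first test. At weak coupling $\det(\partial u/\partial W)\propto\prod_{\alpha>0}\alpha\cdot W$ and $\Delta\propto\prod_{\alpha>0}(\alpha\cdot W)^4\prod_wZ_w$. Eq. (9) then gives $\frac12+\frac4{12}=\frac56$, as it should. We also note that $P=\ln A+\frac23\ln B$, where $A$ and $B$ are the gravitational couplings of the twisted theory [19].

The theorem is strongest for finite theories, with $b_0=0$ and $m=0$. The left side of (7) is then simply $W^aH_{a\bar b}$, so that $2r-1$ of the $r^2$ real components of $H_{a\bar b}$ are known exactly. Contracting with $\bar W^b$ and using (13), we obtain

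$$
W^a\bar W^bH_{a\bar b}=c_1\equiv\frac56N_++\frac1{12}N_h , \tag{22}
$$

where $N_+$ counts the positive roots and $N_h$ the massive hypermultiplets. This component is independent of the coupling. It equals $2(a_{\rm UV}-a_{\rm IR})$, as anomaly matching requires [11, 23]. At rank one it is the whole of $H$, and we recover the theorem of [8].

The other components behave differently. Expanding (7) with the help of (4), we find the $L$-loop contribution, for every $L\ge2$,

$$
W^aH^{(L)}_{a\bar b}=\frac{(-1)^{L-1}}{2(L-1)}\Big(\frac{g^2}{16\pi^2}\Big)^{L-1}\frac{\partial}{\partial\bar W^b}\,{\rm tr}\,\ell^{\,L-1}. \tag{23}
$$

This yields a dichotomy. *If $\ell_{ab}$ is independent of $W$, the components $W^aH_{a\bar b}$ have no corrections beyond one loop. Otherwise they are corrected at every loop order.* To see the second statement, collect the terms in (4) that belong to the same line, with unit vector $e$. Up to a constant, $\ell_{ab}=\sum_ec_e\,e_ae_b\ln|e\cdot W|^2$. If some $c_e\ne0$, then near a generic point of the wall $e\cdot W=0$ the trace in (23) grows as $(c_e\ln|e\cdot W|^2)^{L-1}$, and cannot be constant.

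The first alternative holds for the $N=4$ theories, and for $USp(2N)$ with one antisymmetric and four fundamental hypermultiplets. The second holds for $SU(N)$ with $2N$ flavours whenever $N\ge3$, since no weight is then parallel to a root.

The theorem also gives information about massless theories with $b_0\neq0$. At one loop, $K$ is the anomaly (16) of $\dim G$ free multiplets, $K=\frac12\dim G\,\ln t_0$. Differentiating (19) with respect to $\bar T$ gives

$$
W^aH_{a\bar T}=\frac{\dim G-r}{2t_0}+O(g^4). \tag{24}
$$

Here we used that $H_{T\bar T}=O(g^4)$, and that $\bar P$ cannot supply a term of order $g^2$. On the other hand, contracting (7) with $\bar W^b$ gives

$$
W^a\bar W^bH_{a\bar b}-b_0\,\bar W^bH_{T\bar b}=c_1-\frac{r\,b_0}{2t_0}+O(g^4). \tag{25}
$$

Substituting the conjugate of (24), we find

$$
W^a\bar W^bH_{a\bar b}=c_1+\frac12(\dim G-2r)\,b_0\,\frac{g^2}{(4\pi)^2}+O(g^4). \tag{26}
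$$

For $N=2$ QED, $\dim G=r=1$ and $b_0=-1$. Restoring the prefactor in (3), the two-loop coefficient of $\int d^{12}z\,\ln W\ln\bar W$ is $g^2/2(4\pi)^4$. This is precisely the value obtained in [9] by evaluating the two-loop supergraphs. Since $\dim G>2r$ for every simple group, (26) shows that a two-loop term is also present in every pure super Yang-Mills theory, contrary to the claim of [2].

The same reasoning explains the counterexample of [10]. Let a finite theory be broken to $U(1)\times\prod_sG_s$, and let $W$ be the abelian multiplet. The $U(1)$ coupling is independent of $W$. The simple factors $G_s$ have one-loop coefficients $b_s$, and couplings $t_s=t_0+b_s\ln(\mu^2/|W|^2)$ up to constants. To leading order their anomaly is again that of free multiplets. Thus (7) holds through two loops, with the determinant taken over all massless vector multiplets, and

$$
H^{(2)}=\frac{g^2}{2(4\pi)^2}\sum_sb_s\dim G_s\;\ln W\ln\bar W . \tag{27}
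$$

For $SU(N)$ with $2N$ flavours, the unbroken theory considered in [10] is pure $SU(N-1)$, with $b_s=2(N-1)$ and $\dim G_s=N(N-2)$. The two-loop effective action therefore contains

$$
\frac{g^2}{(4\pi)^4}\,N(N-1)(N-2)\int d^{12}z\,\ln W\ln\bar W . \tag{28}
$$

One-loop exactness fails here because the unbroken theory is not conformal.

Our last application is to instantons in the pure $SU(2)$ theory. Put $Z=\alpha\cdot W$ and $x=\Lambda^4/Z^4$. The Seiberg-Witten solution [5] reads

$$
\Delta=u^2-4\Lambda^4,\qquad u=Z^2\Big(1+\frac12x+\frac5{32}x^2+\frac9{64}x^3+\cdots\Big). \tag{29}
$$

It follows that

$$
\ln\frac{du}{dZ}=\ln2Z-\frac12x-\frac{19}{32}x^2-\frac{47}{48}x^3-\cdots,\qquad
\ln\Delta=4\ln Z-3x-\frac{63}{16}x^2-\frac{55}{8}x^3-\cdots . \tag{30}
$$

Consider the conjugate of (7) in the $k$-instanton sector, at leading semiclassical order. In this sector $\bar q$ enters only through powers of $g^2$, so $\bar E$ reduces to $\bar Z\,\partial/\partial\bar Z$. The term $\ln\det t$ is likewise suppressed by $g^2$. The equation then integrates to $H_k=P_k\ln\bar Z$, where $P_k$ is the term of order $x^k$ in (9). Summing over $k$,

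$$
H_{\rm inst}=\Big(\frac12\ln\frac{du}{dZ}+\frac1{12}\ln\Delta-\frac56\ln Z\Big)\ln\bar Z+{\rm c.c.}
=-\Big(\frac12x+\frac58x^2+\frac{17}{16}x^3+\cdots\Big)\ln\bar Z+{\rm c.c.}, \tag{31}
$$

where the constant term in the first bracket is dropped. This determines, for all $k$, the coefficient which [14] expressed as an integral over the ADHM moduli space.

In the variables of [14], $u\propto\frac12v^2+\Lambda_{\rm PV}^4/v^2+\cdots$, so that $x=4\Lambda_{\rm PV}^4/v^4$. The first term of (31), divided by $(4\pi)^2$, becomes

$$
-\frac1{8\pi^2}\,\frac{\Lambda_{\rm PV}^4}{v^4}\,\ln\bar v . \tag{32}
$$

This agrees, in sign and normalization, with the direct one-instanton calculation, eq. (28) of [14].

In summary, the $N=2$ non-renormalization theorem extends by one order in the derivative expansion. Although $H$ is in general corrected at every loop order, its variation under complex rescalings is given exactly by (7)–(10). Two facts are responsible. The anomaly of the light multiplets contributes at this order through a single loop, and the remainder of the variation is holomorphic in the coupling.

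The argument is made within the usual framework of Wilsonian actions and holomorphy, and takes the theorem of [2] as input. Its non-perturbative part relies in addition on the Seiberg-Witten description. It leaves open the scale-invariant part of $H$, that is, the $(r-1)^2$ components transverse to $W^a$ in a finite theory. The result reproduces three independent calculations: the one-loop vector multiplet coefficient, the two-loop term in $N=2$ QED, and the one-instanton term in the $SU(2)$ theory.
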